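\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{notn}{Notation}[section]

\DeclareMathOperator{\Vis}{Vis}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lie}{Lie}

\renewcommand{\phi}{\varphi}
\newcommand{\Cc}{C_{\mathrm c}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sn}{\mathbb{S}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inpr}[2]{\langle #1,#2\rangle}
\newcommand{\trn}[1]{{}^{\mathrm t}#1}
\newcommand{\inv}{^{-1}}
\newcommand{\lh}{\mathfrak{h}}
\newcommand{\cC}{\mathcal{C}}
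\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\gmg}{G/\Gamma}

\begin{document}

\title[Evolution of smooth curves: a short proof]{Evolution of smooth
  curves under geodesic flow on hyperbolic manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Shah proved that a $C^n$-curve in the unit tangent bundle of a
  hyperbolic $n$-manifold of finite volume becomes equidistributed
  under the geodesic flow, uniformly under small perturbations, if its
  trace at infinity is regular and avoids a countable family of
  subspheres. We give a short proof of this theorem, which uses only
  two derivatives. It also yields the limit distribution of curves that
  do not avoid the subspheres.

  Adapting an idea of Shah and Yang, we use one matrix identity to
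  write the evolved curve, up to a small error, as an average of
  translates of long unipotent orbits whose starting points lie on the
  initial curve. The equidistribution theorems for such orbits and
  dominated convergence then give the result.
\end{abstract}

\subjclass{37A17 (Primary); 22E40, 37D40 (Secondary)}

\keywords{Equidistribution, geodesic flow, hyperbolic manifold, smooth
  curves, unipotent flow}

\maketitle

\section{Introduction}

Fix a complete connected hyperbolic manifold $M$ of dimension $n\geq2$
and of finite volume, with universal covering $\pi:\HH^n\to M$. We
write $\{\cG_t\}$ for the geodesic flow on $T^1(M)$ and $\mu_M$ for the
Liouville probability measure. The map
$\Vis:T^1(\HH^n)\to\partial\HH^n\cong\Sn^{n-1}$ sends a vector to the
forward endpoint of its geodesic. Let $\sS$ consist of the boundaries
of those totally geodesic subspaces $\HH^m\subset\HH^n$,
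$2\leq m\leq n-1$, whose image in $M$ is closed. This family is
countable, and the corresponding submanifolds of $M$ have finite volume
(see \cite{Shah:tot-geod}, \cite[\S5.2]{Shah:uniform},
\cite{R:uniform}).

Throughout, $I$ is a compact interval of positive length and
$\abs{\cdot}$ is Lebesgue measure. We call a curve
$\theta:I\to\Sn^{n-1}$ \emph{regular} if it is of class $C^2$ and
$\theta'(s)\neq0$ for a.e.\ $s$. We say that it \emph{avoids} a set $S$
if $\abs{\theta\inv(S)}=0$. For a continuous $\psi:I\to T^1(M)$, the
symbol $\tilde\psi$ stands for a continuous lift to $T^1(\HH^n)$.

\begin{theo}
  \label{thm:basic}
  Suppose that $\Vis\circ\tilde\psi$ is regular and avoids each
  $S\in\sS$. Then for every $f\in\Cc(T^1(M))$,
  \[
  \lim_{t\to\infty}\frac1{\abs I}\int_I f(\cG_t\psi(s))\,ds
  =\int f\,d\mu_M.
  \]
\end{theo}

The convergence is stable under perturbation of the curve.

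\begin{theo}
  \label{thm:M}
  Let $\psi$ and $f$ be as in Theorem~\ref{thm:basic}, and let
  $\epsilon>0$. There are $T>0$ and neighbourhoods $\Omega_0$ of
  $\tilde\psi$ in $C(I,T^1(\HH^n))$ and $\Omega_2$ of
  $\Vis\circ\tilde\psi$ in $C^2(I,\Sn^{n-1})$ such that
  \[
  \Abs{\frac1{\abs I}\int_I f(\cG_t\psi_1(s))\,ds-\int f\,d\mu_M}<\epsilon
  \]
  whenever $t>T$, $\tilde\psi_1\in\Omega_0$ and
  $\Vis\circ\tilde\psi_1\in\Omega_2$. In particular, if $\psi$ is of
  class $C^n$, this holds for all $\psi_1$ near $\psi$ in
  $C^n(I,T^1(M))$.
\end{theo}

Shah obtained Theorem~\ref{thm:basic} for analytic curves in
\cite{Shah:analytic}. In \cite{Shah:smooth} he proved all six theorems
of this introduction, with $C^n$ in place of $C^2$; we have kept his
numbering. The obstacle in the smooth case is that smooth functions
lack the growth properties on which the linearization method depends.
Shah overcomes it by an expansion lemma for linear representations and
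by polynomial approximation. He then proves non-divergence, shows that
a twisted limit measure has unipotent invariance, applies Ratner's
measure classification, and excludes the singular sets by
linearization. Shin~\cite{Shin} has extended the result for a fixed
curve to products of groups $\SO(n_i,1)$, and for one factor her
theorem requires only $C^2$. Her proof has the same general plan, and
also uses Kempf's instability theory.

The proof given here requires none of these steps. In the upper
half-space model, the curve $\eta\mapsto(\theta(s+\eta),\eta^2)$
touches the boundary at $\theta(s)$ like a parabola, and so it follows
a horocycle based at that point. In terms of the group this is an
identity between matrices (Proposition~\ref{prop:basic}). It shows that
the curve at time $t$ is close to an average over $s$ of translated
horocycle arcs, where only the length and position of the arc, and not
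the horocycle, depend on $t$ (Proposition~\ref{prop:average}). A Lie
bracket computation shows that almost all of these horocycles are dense
(Corollary~\ref{cor:dense}).

The idea of converting a translated arc of critical length into a long
trajectory through a fixed point is due to Shah and Yang
\cite[Lemma~2.1]{Shah+Yang}. They treat a fixed nonplanar curve in
$\SL(d+1,\R)$ with $d+1$ derivatives, and arrive at a polynomial
trajectory. Our formula \eqref{eq:matrix} is the image in $\SO(n,1)$ of
the simplest case of their identity for $\SL(2,\R)$. What we add is
that in $\SO(n,1)$ the curvature of the curve contributes only a
convergent left factor. The trajectory is therefore the orbit of a
one-parameter group, no nonplanarity is needed, and the identity
survives $C^2$-perturbations.

We quote two results from dynamics, both stated in \S\ref{sec:ratner}.
For a fixed curve we use only Ratner's equidistribution theorem. For
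varying curves we use its version for varying starting points, due to
Dani and Margulis. These theorems concern orbits of one-parameter
unipotent groups alone. They rest on measure classification and on
polynomial growth estimates for such orbits, which the earlier proofs
also need. What we dispense with is the extension of that machinery to
smooth curves.

\subsection{Curves meeting the subspheres}

For $S\in\sS\cup\{\Sn^{n-1}\}$, let $S^\ast$ be the set of points of
$S$ lying on no member of $\sS$ properly contained in $S$, and put
$I(S)=(\Vis\circ\tilde\psi)\inv(S^\ast)$. Let $\bar\sS$ be the family
of closed immersed submanifolds $M_1=\pi(\HH^m)$, $2\leq m\leq n$. For
$M_1\in\bar\sS$, let $I(M_1)$ be the union of the sets $I(S)$ over the
boundaries $S$ of the lifts of $M_1$. We regard the Liouville
probability measure $\mu_{M_1}$ as a measure on $T^1(M)$.

\begin{theo}
  \label{thm:general}
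  If $\Vis\circ\tilde\psi$ is regular, then for every
  $f\in\Cc(T^1(M))$,
  \[
  \lim_{t\to\infty}\int_I f(\cG_t\psi(s))\,ds
  =\sum_{M_1\in\bar\sS}\abs{I(M_1)}\int f\,d\mu_{M_1}.
  \]
\end{theo}

\subsection{Translates of curves on homogeneous spaces}

Let $G=\SO^0(n,1)$ be the identity component of the orthogonal group of
the form $2yz-\norm x^2$, where $(y,x,z)\in\R\oplus\R^{n-1}\oplus\R$.
Let $\Gamma$ be a lattice in $G$, and $\mu_G$ the invariant probability
measure on $\gmg$. For $t\in\R$ and a column vector $v\in\R^{n-1}$ put
\[
a_t=\begin{bmatrix}e^t&&\\&1_{n-1}&\\&&e^{-t}\end{bmatrix},\qquad
u(v)=\begin{bmatrix}1&\trn v&\norm v^2/2\\&1_{n-1}&v\\&&1\end{bmatrix},
\qquad u^-(v)=\trn{u(v)}.
\]

\begin{theo}
  \label{thm:main}
  Let $\phi_k\to\phi$ in $C^2(I,\R^{n-1})$. Suppose that $\phi'\neq0$
  a.e., and that $\abs{\phi\inv(S)}=0$ whenever $S$ is a sphere or a
  proper affine subspace of $\R^{n-1}$. If $x_k\to x_0$ in $\gmg$ and
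  $t_k\to\infty$, then
  \[
  \lim_{k\to\infty}\frac1{\abs I}\int_I f(a_{t_k}u(\phi_k(s))x_k)\,ds
  =\int f\,d\mu_G,\quad\forall f\in\Cc(\gmg).
  \]
\end{theo}

Let $\ell_0$ be the last coordinate axis and $P^-$ its stabilizer in
$G$. We identify $\Sn^{n-1}\cong P^-\backslash G$ with the set of
isotropic lines, by means of $\cI(g)=g\inv\ell_0$. For
$2\leq m\leq n$, let $L_m=\SO^0(m,1)$, acting on
$V_m=\R\oplus\R^{m-1}\oplus\R$ and trivially on $V_m^\perp$. Its
normalizer $N_m$ in $G$ is the stabilizer of $V_m$. The subsphere
$\cI(L_mg)$ consists of the isotropic lines in $g\inv V_m$. Put
\[
\sS_\Gamma=\{\cI(L_mg): g\in G,\ 2\leq m\leq n-1,\
N_mg\Gamma\text{ is closed}\}.
\]
For $\psi_k,\psi\in C(I,G)$ we use the following notion of convergence:
\begin{equation}
  \label{eq:conv}
  \psi_k\to\psi\text{ uniformly,}\quad\text{and}\quad
  \cI\circ\psi_k\to\theta:=\cI\circ\psi\text{ in }C^2(I,\Sn^{n-1}).
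\end{equation}
The next theorem is the central one. It implies all the others, except
for Theorem~\ref{thm:general}.

\begin{theo}
  \label{thm:curve}
  Assume \eqref{eq:conv}, and suppose that $\theta$ is regular and
  avoids each $S\in\sS_\Gamma$. If $x_k\to e\Gamma$ in $\gmg$ and
  $t_k\to\infty$, then
  \[
  \lim_{k\to\infty}\frac1{\abs I}\int_I f(a_{t_k}\psi_k(s)x_k)\,ds
  =\int f\,d\mu_G,\quad\forall f\in\Cc(\gmg).
  \]
\end{theo}

Let $K=G\cap\SO(n+1)$, a maximal compact subgroup of $G$.

\begin{theo}
  \label{thm:uniform}
  Let $\psi\in C^2(I,G)$. Suppose that for each $h\in K$ the curve
  $s\mapsto\cI(h\psi(s))$ is regular and avoids every proper
  subsphere. Let $f\in\Cc(\gmg)$, let $\cK\subset\gmg$ be compact, and
  let $\epsilon>0$. There are a neighbourhood $\Omega$ of $\psi$ in
  $C^2(I,G)$ and a compact set $\cC\subset G$ such that
  \[
  \Abs{\frac1{\abs I}\int_I f(g\psi_1(s)x)\,ds-\int f\,d\mu_G}<\epsilon,
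  \quad\forall\psi_1\in\Omega,\ x\in\cK,\ g\notin\cC.
  \]
\end{theo}

\begin{rem}
  Two conventions are implicit in \cite{Shah:smooth}. The first is that
  $\SO(n,1)$ means the identity component (compare
  \cite[\S1]{Shah+Yang}). The second is the uniform convergence in
  \eqref{eq:conv}. It is not displayed in Theorem~1.5 there, but it is
  used in the proof, through Proposition~5.1. The example
  $\psi_k=a_{-t_k}\psi$ shows that it cannot be omitted.
\end{rem}

\section{Short arcs and unipotent orbits}
\label{sec:arcs}

This section is elementary. We have $a_tu(v)a_{-t}=u(e^tv)$ and
$a_tu^-(v)a_{-t}=u^-(e^{-t}v)$. The centralizer of $\{a_t\}$ is
$Z=\SO(n-1)\{a_t\}$, and $P^-=u^-(\R^{n-1})Z$. Hence, as $t\to\infty$,
$a_tba_{-t}$ tends to the $Z$-component of $b\in P^-$, uniformly on
compact subsets of $P^-$.

For $v\neq0$ let $v^*=2v/\norm v^2$, and let
$R_v=1_{n-1}-v\,\trn{v^*}$ be the reflection in $v^\perp$. Multiplying
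the matrices, we find for $r>0$ that
\begin{equation}
  \label{eq:matrix}
  a_{2\log r}\,u(v/r)\,u^-(-rv^*)=
  \begin{bmatrix}
    0&0&\norm v^2/2\\
    0&R_v&v/r\\
    2/\norm v^2&-\trn{v^*}/r&1/r^2
  \end{bmatrix}.
\end{equation}
As $r\to\infty$ this converges, locally uniformly in $v\neq0$, to a
block antidiagonal matrix $w(v)\in G$.

\begin{notn}
  \label{notn:chart}
  Assume \eqref{eq:conv}. Fix an interior point $s$ of $I$ with
  $\theta'(s)\neq0$, and any $g\in G$ with $\cI(g)=\theta(s)$. The map
  $(b,x)\mapsto bu(x)g$ is a diffeomorphism of $P^-\times\R^{n-1}$ onto
  an open set containing $\psi(s)$. So for $\eta$ in a fixed interval
  around $0$, and for large $k$, we can write
  \[
  \psi(s+\eta)=b(\eta)u(\phi(\eta))g,\qquad
  \psi_k(s+\eta)=b_k(\eta)u(\phi_k(\eta))g.
  \]
  Here $b_k\to b$ uniformly. The maps $\phi_k$ and $\phi$ represent
  $\cI\circ\psi_k$ and $\theta$ in the chart $x\mapsto\cI(u(x)g)$, so
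  $\phi_k\to\phi$ in $C^2$ and $\phi(0)=0$. Thus
  \[
  v_k:=\phi_k'(0)\to v:=\phi'(0)\neq0,\qquad g_k:=u(\phi_k(0))g\to g.
  \]
  Let $z$ be the $Z$-component of $b(0)$, and put
  $\xi=z\,u(\phi''(0)/2)\,w(v)$.
\end{notn}

\begin{prop}[Basic Lemma]
  \label{prop:basic}
  For large $k$ and $r$,
  \[
  a_{2\log r}\,\psi_k(s+1/r)=\xi_k(r)\,u^-(rv_k^*)\,g_k,
  \]
  where $\xi_k(r)\to\xi$ as $\min(k,r)\to\infty$.
\end{prop}

\begin{proof}
  Taylor's formula gives $\phi_k(1/r)=\phi_k(0)+v_k/r+c_k(r)/r^2$, with
  \[
  c_k(r)=\int_0^1(1-\tau)\phi_k''(\tau/r)\,d\tau\to\phi''(0)/2.
  \]
  Write $a=a_{2\log r}$. Since $au(c/r^2)=u(c)a$, the identity holds
  with
  \[
  \xi_k(r)=\bigl[a\,b_k(1/r)\,a\inv\bigr]\cdot u(c_k(r))\cdot
  \bigl[a\,u(v_k/r)\,u^-(-rv_k^*)\bigr].
  \]
  The three factors tend to $z$, $u(\phi''(0)/2)$ and $w(v)$.
\end{proof}

\begin{prop}
  \label{prop:average}
  Assume \eqref{eq:conv}, with $\theta$ regular. Suppose that for a.e.\
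  $s\in I$ there are a choice of $g$ in Notation~\ref{notn:chart} and a
  probability measure $\nu_s$ on $\gmg$ such that
  \begin{equation}
    \label{eq:hyp}
    \frac1{T_k}\int_0^{T_k}f(u^-(rv_k^*)g_k\Gamma)\,dr\to\int f\,d\nu_s
  \end{equation}
  for all $f\in\Cc(\gmg)$ and all sequences $T_k\to\infty$. Let
  $\lambda_s=\xi\nu_s$ be the translate of $\nu_s$ by the element $\xi$
  attached to $s$ and $g$. Then for all $f\in\Cc(\gmg)$ and all
  $t_k\to\infty$,
  \[
  \int_I f(a_{t_k}\psi_k(s)\Gamma)\,ds\to
  \int_I\Bigl(\int f\,d\lambda_s\Bigr)\,ds.
  \]
\end{prop}

\begin{proof}
  Let $\epsilon>0$. Choose $\delta>0$ such that
  $\abs{f(a_ty)-f(y)}\leq\epsilon$ for all $y\in\gmg$ and
  $0\leq t\leq2\delta$. Put $T_k=e^{t_k/2}$,
  $J_k=[T_k,(1+\delta)T_k]$ and
  \[
  F_k(s)=\frac1{\abs{J_k}}\int_{J_k}
  f(a_{2\log r}\psi_k(s+1/r)\Gamma)\,dr,
  \]
  where the integrand is taken to be $0$ if $s+1/r\notin I$. For
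  $r\in J_k$ we have $0\leq2\log r-t_k\leq2\delta$, and the shift $1/r$
  is at most $1/T_k$. Integrating first in $s$, we get for every
  interval $I'\subset I$ that
  \begin{equation}
    \label{eq:shift}
    \Abs{\int_{I'}f(a_{t_k}\psi_k(s)\Gamma)\,ds-\int_{I'}F_k(s)\,ds}
    \leq\epsilon\abs{I'}+\frac{2\norm f_\infty}{T_k}.
  \end{equation}

  Now fix $s$ for which \eqref{eq:hyp} holds. By the Basic Lemma and
  the uniform continuity of $f$,
  \begin{equation}
    \label{eq:pointwise}
    F_k(s)=\frac1{\abs{J_k}}\int_{J_k}f(\xi u^-(rv_k^*)g_k\Gamma)\,dr+o(1)
    \to\int f\,d\lambda_s.
  \end{equation}
  For the last step, apply \eqref{eq:hyp} to $y\mapsto f(\xi y)$ at the
  times $(1+\delta)T_k$ and $T_k$, and subtract. In particular
  $\int f\,d\lambda_s$ is measurable in $s$ and independent of the
  choice of $g$. As $\abs{F_k}\leq\norm f_\infty$, dominated
  convergence gives $\int_IF_k\,ds\to\int_I(\int f\,d\lambda_s)\,ds$.
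  Since $\epsilon$ is arbitrary, \eqref{eq:shift} with $I'=I$ finishes
  the proof.
\end{proof}

\section{Ratner's theorem and exceptional subspheres}
\label{sec:ratner}

\subsection{Distribution of unipotent orbits}

Denote by $\cH$ the family of closed connected subgroups $H\subset G$
such that $H\Gamma/\Gamma$ is closed and carries an $H$-invariant
probability measure $\mu_H$, which is ergodic for some unipotent
one-parameter subgroup of $G$ contained in $H$.

\begin{theo}[Ratner {\cite[Theorem~1.1]{R:measure},
    \cite[Theorems~A and~B]{R:uniform}}]
  \label{thm:ratner}
  The family $\cH$ is countable. If $\{\omega(r)\}$ is a unipotent
  one-parameter subgroup of $G$ and $g\in G$, then there is $H\in\cH$
  such that $\omega(\R)\subset gHg\inv$, the closure of
  $\omega(\R)g\Gamma/\Gamma$ is $gH\Gamma/\Gamma$, and
  \[
  \lim_{T\to\infty}\frac1T\int_0^Tf(\omega(r)g\Gamma)\,dr
  =\int f\,d(g\mu_H),\quad\forall f\in\Cc(\gmg).
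  \]
\end{theo}

\begin{theo}[Dani and Margulis {\cite[Theorem~2]{Dani+Mar}}]
  \label{thm:DM}
  Let $\omega_k$ and $\omega$ be unipotent one-parameter subgroups of
  $G$ with $\omega_k(r)\to\omega(r)$ for each $r$. Let $x_k\to x$ in
  $\gmg$, where $\omega(\R)x$ is dense in $\gmg$, and let
  $T_k\to\infty$. Then
  \[
  \lim_{k\to\infty}\frac1{T_k}\int_0^{T_k}f(\omega_k(r)x_k)\,dr
  =\int f\,d\mu_G,\quad\forall f\in\Cc(\gmg).
  \]
\end{theo}

\subsection{Base points of non-dense horocycles}

For a closed subgroup $H$ of $G$ put
\[
\Lambda(H)=\{\cI(g):g\in G,\ u^-(\R v)\subset gHg\inv
\text{ for some }v\neq0\}.
\]
The condition on $g$ depends only on $\cI(g)$, because $P^-$ normalizes
$u^-(\R^{n-1})$. Clearly $\Lambda(g\inv Hg)=g\inv\Lambda(H)$. We write
$u(v)=\exp X_v$ and $u^-(v)=\exp Y_v$, so that $Y_v=\trn{X_v}$.

We need two facts about $N_m$. First, $N_m=C_mL_m$ with the compact
group $C_m=N_m\cap\SO(n-1)$. Second,
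\begin{equation}
  \label{eq:Lambda}
  \Lambda(L_m)=\Lambda(N_m)=\cI(L_m).
\end{equation}
Indeed, $\cI(L_m)\subset\Lambda(L_m)\subset\Lambda(N_m)$ by definition.
If $g\inv Y_vg\in\Lie(N_m)$ with $v\neq0$, then this matrix is
nilpotent and skew-symmetric on the definite space $V_m^\perp$, and so
vanishes there. Its image, which contains $g\inv\ell_0$, therefore lies
in $V_m$. Thus $\cI(g)\in\cI(L_m)$.

The next statement belongs to the classical description of the
subgroups of $\SO(n,1)$ (cf.\ \cite{Chen+Greenberg,Shah:tot-geod}). We
include a direct proof.

\begin{prop}
  \label{prop:subgroups}
  Let $H\subset G$ be a closed connected subgroup such that
  $\Lambda(H)$ has more than one point. Then
  $L_m\subset gHg\inv\subset N_m$ for some $g\in G$ and
  $2\leq m\leq n$. Consequently $\Lambda(H)=\cI(L_mg)$. If moreover
  $H\in\cH$ and $H\neq G$, then $\Lambda(H)\in\sS_\Gamma$.
\end{prop}

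\begin{proof}
  Let $\lh=\Lie(H)$. Since $G$ is doubly transitive on $\Sn^{n-1}$,
  after conjugating $H$ we may assume that $\Lambda(H)$ contains the
  first and the last coordinate axis. The matrices $w(v)$ exchange
  these axes and conjugate $u^-(\R^{n-1})$ to $u(\R^{n-1})$. Hence both
  of the subspaces
  \[
  E^+=\{v:X_v\in\lh\},\qquad E^-=\{y:Y_y\in\lh\}
  \]
  are nonzero. For $c\in\R$ and a skew-symmetric matrix $B$ one
  computes
  \begin{align}
    \label{eq:br1}
    [X_v,Y_y]&=\diag\bigl(\inpr vy,\ v\,\trn y-y\,\trn v,\ -\inpr vy\bigr),\\
    \label{eq:br2}
    [\diag(c,B,-c),X_v]&=X_{cv+Bv}.
  \end{align}
  Therefore $[[X_v,Y_y],X_v]=2\inpr vyX_v-\norm v^2X_y$. Taking
  $0\neq v\in E^+$, we get $E^-\subset E^+$. The transposed identity
  gives $E^+\subset E^-$. After a conjugation by $\SO(n-1)$ we have
  $E^+=E^-=\R^{m-1}$ for some $m\geq2$.

  By \eqref{eq:br1}, $\lh$ contains $\Lie(L_m)$, and in particular
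  $\diag(1,0,-1)$. Decomposing $\lh$ into eigenspaces of this element,
  we see that it is spanned by the $X_v$ and $Y_v$ with $v\in\R^{m-1}$
  and by certain matrices $\diag(c,B,-c)$. By \eqref{eq:br2} each such
  $B$ preserves $E^+$. So $\lh$ preserves $V_m$, and
  $L_m\subset H\subset N_m$.

  Undoing the conjugations gives the first assertion, and
  \eqref{eq:Lambda} gives the second. If $H\in\cH$, then
  $N_mg\Gamma=C_mgH\Gamma$ is closed, because $C_m$ is compact and
  $H\Gamma$ is closed. If $H\neq G$, then $m<n$.
\end{proof}

Let $\cE$ be the union of the sets $\Lambda(H)$ over
$H\in\cH\smallsetminus\{G\}$.

\begin{cor}
  \label{cor:dense}
  If $\cI(g)\notin\cE$ and $v\neq0$, then $u^-(\R v)g\Gamma/\Gamma$ is
  dense in $\gmg$. A regular curve $\theta$ avoids every point, and if
  it avoids each $S\in\sS_\Gamma$, then it avoids $\cE$.
\end{cor}

\begin{proof}
  The group $H$ which Theorem~\ref{thm:ratner} attaches to the orbit
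  satisfies $\cI(g)\in\Lambda(H)$, so $H=G$. The points of a fibre of
  $\theta$ at which $\theta'\neq0$ are isolated in the fibre, so the
  fibre is a null set. Finally, by Proposition~\ref{prop:subgroups},
  $\cE$ is a countable union of points and of members of $\sS_\Gamma$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
  Write $x_k=h_k\Gamma$ with $h_k\to e$. Replacing $\psi_k$ by
  $\psi_kh_k$ preserves \eqref{eq:conv}, so we may take $x_k=e\Gamma$.
  For a.e.\ $s$ we have $\theta'(s)\neq0$ and $\theta(s)\notin\cE$, by
  Corollary~\ref{cor:dense}. For such $s$ take $g=\psi(s)$ in
  Notation~\ref{notn:chart}. The orbit $u^-(\R v^*)g\Gamma/\Gamma$ is
  dense, $v_k^*\to v^*$ and $g_k\to g$. So \eqref{eq:hyp} holds with
  $\nu_s=\mu_G$, by Theorem~\ref{thm:DM}. (If $\psi_k=\psi$ for all
  $k$, then Theorem~\ref{thm:ratner} suffices.) Hence
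  $\lambda_s=\xi\mu_G=\mu_G$, and Proposition~\ref{prop:average} gives
  the theorem.
\end{proof}

The next three deductions are routine, and are essentially those of
\cite[\S5]{Shah:smooth}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Write $x_k=h_k\Gamma$ with $h_k\to h$, and put
  $\psi_k=u(\phi_k)h_k$ and $\psi=u(\phi)h$. The chart
  $x\mapsto\cI(u(x)h)$ sends $x$ to the line through
  $h\inv(\norm x^2/2,-x,1)$. The lines in a proper subsphere lie in a
  hyperplane, so its preimage in this chart is contained in a sphere or
  in a proper affine subspace. Thus Theorem~\ref{thm:curve} applies to
  $\psi_k\to\psi$, with base point $e\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
  Suppose that the conclusion is false. We use
  $G=K\{a_t:t\geq0\}K$ and pass to a subsequence. Then the inequality
  fails for curves $\psi_k\to\psi$ in $C^2(I,G)$, points $q_k\Gamma$
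  with $q_k\to q$ in $G$, and elements $h_k'a_{t_k}h_k$, where
  $t_k\to\infty$, and $h_k\to h$, $h_k'\to h'$ in $K$. Since
  $f(h_k'\,\cdot)\to f(h'\,\cdot)$ uniformly, this contradicts
  Theorem~\ref{thm:curve} for the curves $h_k\psi_kq_k\to h\psi q$ and
  the function $f(h'\,\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:basic} and~\ref{thm:M}]
  Identify $\HH^n$ with $K\backslash G$ and $T^1(\HH^n)$ with
  $\SO(n-1)\backslash G$, so that $\Vis$ is induced by $\cI$. Let
  $\Gamma$ be the orientation preserving subgroup of the deck group
  $\Gamma'$ of $M$. The natural map $p:\gmg\to T^1(M)$ is proper and
  $\SO(n-1)$-invariant. It carries $a_t$ to $\cG_t$ and $\mu_G$ to
  $\mu_M$. The subsphere $\cI(L_mg)$ bounds the totally geodesic
  subspace $K\backslash KN_mg$. If $N_mg\Gamma$ is closed, then so is
  $KN_mg\Gamma$. Hence $\sS_\Gamma\subset\sS$.

  It is enough to prove equidistribution along sequences
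  $t_k\to\infty$ and $\psi_k$ such that $\tilde\psi_k\to\tilde\psi$
  uniformly and $\Vis\circ\tilde\psi_k\to\Vis\circ\tilde\psi$ in $C^2$.
  Apply the homotopy lifting property of the bundle
  $G\to\SO(n-1)\backslash G$, with parameter space $\N\cup\{\infty\}$.
  It provides lifts of these curves to $G$ which satisfy
  \eqref{eq:conv}. Now use Theorem~\ref{thm:curve} for $f\circ p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
  We keep the preceding identifications, and first check that
  $\sS=\sS_\Gamma$. Suppose that $\pi(\HH^m)$ is closed. Any limit of
  $\Gamma'$-translates of $\HH^m$ is covered by these countably many
  translates, so it is one of them. Thus the $\Gamma'$-orbit of $\HH^m$
  is closed in the space $N_m\backslash G$ of totally geodesic
  $m$-dimensional subspaces. Being countable, it is discrete by Baire's
  theorem. Hence the $\Gamma$-orbit is closed as well.

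  Lift $\tilde\psi$ to a curve in $G$, again called $\psi$, and put
  $\psi_k=\psi$. The countably many sets $I(S)$ cover $I$. Discard the
  endpoints of $I$, the zeros of $\theta'$, the isolated points of each
  $I(S)$, and all $s$ such that $\{\theta(s)\}=\Lambda(H)$ for some
  $H\in\cH$. These form a null set. Let $s\in I(S)$ be a remaining
  point, where $S$ bounds a lift of $M_1\in\bar\sS$. We shall show that
  $p_*\lambda_s=\mu_{M_1}$. As $\lambda_s$ depends only on $s$, by
  \eqref{eq:pointwise}, the sets $I(M_1)$ are then disjoint up to null
  sets, and Proposition~\ref{prop:average} gives the theorem.

  Choose $g$ with $\cI(g)=\theta(s)$, $S=\cI(L_mg)$ and $N_mg\Gamma$
  closed. In the chart of Notation~\ref{notn:chart}, $S$ corresponds to
  $\R^{m-1}$. So $\phi(\eta)\in\R^{m-1}$ for arbitrarily small
  $\eta\neq0$, and Taylor's formula gives
  $\phi'(0),\phi''(0)\in\R^{m-1}$. Therefore
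  \[
  u^-(\R v^*)\subset L_m\quad\text{and}\quad\xi\in ZL_m=\SO(n-1)L_m.
  \]
  By Theorem~\ref{thm:ratner}, \eqref{eq:hyp} holds with
  $\nu_s=g\mu_H$, where $H\in\cH$ and $gH\Gamma\subset N_mg\Gamma$. The
  connected group $H$ is thus covered by countably many cosets of
  $g\inv N_mg$, and so is contained in this subgroup. By
  \eqref{eq:Lambda}, $\theta(s)\in\Lambda(H)\subset S$.

  By the choice of $s$, $\Lambda(H)$ has more than one point, so
  Proposition~\ref{prop:subgroups} shows that it belongs to
  $\sS\cup\{\Sn^{n-1}\}$. Since $\theta(s)\in S^\ast$, we get
  $\Lambda(H)=S$. The group $g\inv L_mg$ is determined by the span
  $g\inv V_m$ of the lines in $S$, so the same proposition gives
  $g\inv L_mg\subset H$. Thus $\nu_s$ is $L_m$-invariant. Its average
  $\bar\nu$ over $C_m$ is the $N_m$-invariant probability measure on
  $N_mg\Gamma/\Gamma$, and $p_*\bar\nu=\mu_{M_1}$ because
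  $C_m\backslash N_m\cong T^1(\HH^m)$. Since $p$ is
  $\SO(n-1)$-invariant,
  \[
  p_*\lambda_s=p_*(\xi\nu_s)=p_*\nu_s=p_*\bar\nu=\mu_{M_1}.\qedhere
  \]
\end{proof}

\section{A consequence for shrinking curves}

The same estimates apply to arcs shrinking to a point.

\begin{theo}
  \label{thm:short}
  Assume \eqref{eq:conv}. Let $s_0$ be an interior point of $I$ with
  $\theta'(s_0)\neq0$ and $\theta(s_0)\notin\cE$. Let $I_k\subset I$ be
  intervals containing $s_0$ such that $\abs{I_k}\to0$ and
  $\abs{I_k}^2e^{t_k}\to\infty$. Then
  \[
  \lim_{k\to\infty}\frac1{\abs{I_k}}\int_{I_k}
  f(a_{t_k}\psi_k(s)\Gamma)\,ds=\int f\,d\mu_G,
  \quad\forall f\in\Cc(\gmg).
  \]
\end{theo}

\begin{proof}
  For any $s_k\in I_k$, the curves $\psi_k(\cdot+s_k-s_0)$ converge to
  $\psi$ near $s_0$ in the sense of \eqref{eq:conv}. For these curves,
  Corollary~\ref{cor:dense}, Theorem~\ref{thm:DM} and
  \eqref{eq:pointwise} give $F_k(s_k)\to\int f\,d\mu_G$. Hence
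  $\sup_{I_k}\abs{F_k-\int f\,d\mu_G}\to0$. Now use \eqref{eq:shift}
  with $I'=I_k$, noting that $T_k\abs{I_k}\to\infty$.
\end{proof}

\begin{rem}
  This rate of shrinking is obtained in \cite[\S7]{Shah:smooth} for
  $C^{2n-2}$-curves. The supplementary results there also allow certain
  centres with $\theta(s_0)\in\cE$, which we do not consider. For a
  fixed $C^2$-curve and almost every centre, arcs of length
  $e^{-t_k/2}$ are treated in \cite{Shin}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Chen+Greenberg}
S.~S. Chen and L.~Greenberg, \emph{Hyperbolic spaces}, Contributions to
Analysis, Academic Press, New York, 1974, 49--87.

\bibitem{Dani+Mar}
S.~G. Dani and G.~A. Margulis, \emph{Limit distributions of orbits of
  unipotent flows and values of quadratic forms}, I.~M. Gelfand
Seminar, Adv. Soviet Math. \textbf{16}, Part~1, Amer. Math. Soc., 1993,
91--137.

\bibitem{R:measure}
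M.~Ratner, \emph{On Raghunathan's measure conjecture}, Ann. of Math.
(2) \textbf{134} (1991), 545--607.

\bibitem{R:uniform}
M.~Ratner, \emph{Raghunathan's topological conjecture and distributions
  of unipotent flows}, Duke Math. J. \textbf{63} (1991), 235--280.

\bibitem{Shah:tot-geod}
N.~A. Shah, \emph{Closures of totally geodesic immersions in manifolds
  of constant negative curvature}, Group Theory from a Geometrical
Viewpoint (Trieste, 1990), World Scientific, 1991, 718--732.

\bibitem{Shah:uniform}
N.~A. Shah, \emph{Uniformly distributed orbits of certain flows on
  homogeneous spaces}, Math. Ann. \textbf{289} (1991), 315--334.

\bibitem{Shah:analytic}
N.~A. Shah, \emph{Limiting distributions of curves under geodesic flow
  on hyperbolic manifolds}, Duke Math. J. \textbf{148} (2009),
251--279.

\bibitem{Shah:smooth}
N.~A. Shah, \emph{Asymptotic evolution of smooth curves under geodesic
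  flow on hyperbolic manifolds-II}, arXiv:0804.3749; published in Duke
Math. J. \textbf{148} (2009), 281--304. References are to the arXiv
version.

\bibitem{Shah+Yang}
N.~A. Shah and P.~Yang, \emph{Limit distributions of expanding
  translates of shrinking submanifolds and non-improvability of
  Dirichlet's approximation theorem}, arXiv:1809.05570.

\bibitem{Shin}
Y.~Shin, \emph{Equidistribution of expanding translates of smooth
  curves in homogeneous spaces under the action of a product of
  $\SO(n,1)$'s}, arXiv:2511.04799.

\end{thebibliography}

\end{document}
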